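# Lattice gas in a random field with open boundaries: a short proof of the hydrodynamic and hydrostatic limits

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the exclusion process in a bounded i.i.d. random field on a cylinder of dimension $d\ge3$, with particle reservoirs at its two ends. Mourragui and Orlandi derived its hydrodynamic and hydrostatic limits from the nongradient replacement theorem of Faggionato and Martinelli. We give a short, self-contained proof of both limits, including the nongradient part. Attractiveness reduces the problem to the convergence of expectations. An explicit observable, whose equilibrium mean does not depend on the field, then replaces the mesoscopic analysis of the disorder.

*Key words:* random environment, nongradient systems, boundary reservoirs, hydrostatics.

## 1 Introduction

A conservative system placed between reservoirs at different densities carries a current and settles into a steady state that is usually not explicit. The first task is to prove a law of large numbers for its density, both along the evolution and in the steady state. For lattice gases without disorder this was done in [ELS], [KLO] and [LMS], using the entropy method of [GPV].

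Mourragui and Orlandi [MO] proved both laws for the exclusion process in a quenched random field, in dimension $d\ge3$. This model is nongradient. Their proof reduces the bulk equation to the replacement theorem of Faggionato and Martinelli [FM] on the torus. Quastel [Q2] gave another treatment of the torus, valid in every dimension. The more recent homogenization approach of Funaki, Gu and Wang [FGW] covers disorder on bonds, but not on sites.

Site disorder obstructs Varadhan's nongradient method [V] for a specific reason. The method compares the current with the gradient $\eta_0-\eta_e$. In a random field this gradient has an equilibrium mean of order one, which diffusive scaling multiplies by $N$. In [FM] a conditional expectation is subtracted and then controlled separately. In [Q2] the gradient is replaced by long-jump currents between mesoscopic blocks.

Our proof rests on two observations.

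1. The process is attractive, so the empirical density started from a fixed configuration has variance $O(N^{2-d})$. For $d\ge3$ it therefore suffices to compute expectations.
2. There is an explicit observable $\Theta$, see (3.10), whose mean at chemical potential $\lambda$ is $e^\lambda/(1+e^\lambda)$ for *every* realization of the field. Its lattice gradient is an exponentially convergent sum of currents. We use this gradient in place of $\eta_0-\eta_e$.

As a result, the proof needs no Feynman–Kac or superexponential estimates, eigenvalue perturbation theory, central limit variances or equivalence of ensembles. It uses no mesoscopic scale and no approximation of correctors uniform in the density. One averaging argument replaces the one-block and two-blocks estimates. The boundary condition follows from an algebraic identity, and a single weighted $L^1$ inequality gives uniqueness and relaxation. Only textbook results are used without proof. Observation 1 is where $d\ge3$ is needed, so we do not recover the low-dimensional results of [Q2].

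Several ingredients come from earlier work.

- The entropy estimate relative to a slowly varying profile follows [KLO], [LMS] and [MO].
- The moving particle lemma, and the idea of ordering sites by their field in its proof, are due to Quastel and Yau; see [Q1]. Our version avoids discretizing the field.
- The Poincaré inequality is Caputo's; see [C]. We prove it by the standard method of contractive couplings, applied to the homogeneous model in [Co].
- Lemma 3.12 is Varadhan's description of closed forms ([V], [KL]; see [FM], [Q2] for this model). We keep his averaging construction and treat its boundary terms by a short ergodic argument.
- The observable $\Theta$ adapts the two-coin Bernoulli factory [GLR] to independent coins with different biases.
- For concentration bounds obtained from couplings, see [CCR].
- Deducing hydrostatics from hydrodynamics with arbitrary initial laws is the strategy of [MO], where it is credited to Landim.

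## 2 The model and the main results

### 2.1. The model

Let $d\ge3$ and $\Lambda=[-1,1]\times\mathbb T^{d-1}$, with interior $\mathring\Lambda$ and boundary $\Gamma$. Let $\Lambda_N=\{-N,\dots,N\}\times(\mathbb Z/N\mathbb Z)^{d-1}$ and $\Gamma_N=\{x\in\Lambda_N:x_1=\pm N\}$. The field $(\alpha_x)_{x\in\mathbb Z^d}$ is i.i.d. in $[-A,A]$, $A>0$, with law $\mathbb P$ and expectation $\mathbb E$. We transfer it to $\Lambda_N$ by identifying $\Lambda_N$ with a box around the origin. Put $w_x=e^{\alpha_x}$.

For $\vartheta\in[0,1]$ set
$$
q_x(\vartheta)=\frac{w_x\vartheta}{1-\vartheta+w_x\vartheta},\qquad R(\vartheta)=\mathbb E\,q_0(\vartheta).\tag{2.1}
$$
Let $\mu^\alpha_\vartheta$ be the Bernoulli product measure with densities $q_x(\vartheta)$. It is the Gibbs measure with chemical potential $\log\frac{\vartheta}{1-\vartheta}$. We write $\mathbf E_\vartheta[\cdot]=\mathbb E\,\mu^\alpha_\vartheta[\cdot]$; under $\mathbf E_\vartheta$ the pairs $(\alpha_x,\eta_x)$ are i.i.d.

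The map $R$ is a smooth bijection of $[0,1]$ with $e^{-A}\le R'\le e^A$. At density $\rho=R(\vartheta)$, the annealed chemical potential and the compressibility are
$$
\lambda_0(\rho)=\log\frac{\vartheta}{1-\vartheta},\qquad
\chi(\rho)=\mathbb E[q_0(1-q_0)]=\vartheta(1-\vartheta)R'(\vartheta).\tag{2.2}
$$

The reservoir density $b$ is the restriction to $\Gamma$ of a smooth $\gamma:\Lambda\to(0,1)$. Put $z_x=\exp\lambda_0(\gamma(x/N))$. The process $\eta(t)\in\{0,1\}^{\Lambda_N}$ has generator $N^2\mathcal L_N$, where
$$
\mathcal L_NF(\eta)=\sum_{x\sim y}C_{xy}(\eta)\,[F(\eta^{xy})-F(\eta)]
+\sum_{x\in\Gamma_N}(z_xw_x)^{\frac12-\eta_x}\,[F(\eta^x)-F(\eta)].\tag{2.3}
$$
The first sum counts each nearest-neighbour bond once, and $C_{xy}=\exp\{\frac12(\alpha_y-\alpha_x)(\eta_x-\eta_y)\}$. The configuration $\eta^{xy}$ has $\eta_x$ and $\eta_y$ exchanged, and $\eta^x$ has $\eta_x$ flipped. We write $\mathcal L$ for the first sum taken over all bonds of $\mathbb Z^d$.

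### 2.2. The macroscopic equation

Let $\tau_x$ be the shift on $\Omega=([-A,A]\times\{0,1\})^{\mathbb Z^d}$. For a local function $g$ on $\Omega$, let $\underline g$ be the formal sum $\sum_x\tau_xg$. For $0<\rho<1$ and $\vartheta=R^{-1}(\rho)$, the symmetric matrix $D(\rho)$ is defined by
$$
a\cdot D(\rho)a=\frac1{2\chi(\rho)}\inf_g\sum_{i=1}^d
\mathbf E_\vartheta\Big[C_{0e_i}\big\{a_i(\eta_{e_i}-\eta_0)+\underline g(\eta^{0e_i})-\underline g(\eta)\big\}^2\Big],\tag{2.4}
$$
where $g$ ranges over bounded local functions. Theorem 3.10 shows that $D$ is bounded and uniformly elliptic. The hydrodynamic equation is
$$
\partial_t\rho=\nabla\cdot(D(\rho)\nabla\rho),\qquad \rho|_\Gamma=b,\qquad\rho(0,\cdot)=\rho_0.\tag{2.5}
$$

Fix $T>0$ and write $\iint$ for integration over $[0,T]\times\Lambda$. A *weak solution* is a function $\rho:[0,T]\times\Lambda\to[0,1]$, weakly continuous in time, with the following properties.

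**(IB1)** $\rho\in L^2(0,T;H^1(\Lambda))$.

**(IB2)** For every $G\in C^{1,2}_c([0,T]\times\mathring\Lambda)$,
$$
\Big[\int_\Lambda G\rho\,du\Big]_{t=0}^{t=T}-\iint\rho\,\partial_tG=-\iint\nabla G\cdot D(\rho)\nabla\rho .
$$

**(IB3)** The trace of $\rho$ equals $b$ almost everywhere on $(0,T]\times\Gamma$.

**(IB4)** $\rho(0,\cdot)=\rho_0$.

The values assigned to $D(0)$ and $D(1)$ do not matter, since $\nabla\rho=0$ a.e. on $\{\rho\in\{0,1\}\}$. A *stationary solution* is a time-independent function satisfying (IB1)–(IB3).

### 2.3. The main results

Let $\pi^N_t=N^{-d}\sum_x\eta_x(t)\delta_{x/N}$. It lies in the weakly compact space $\mathcal M$ of positive measures on $\Lambda$ with mass at most $3$. Let $Q_{\mu^N}$ be its law on the Skorohod space $D([0,T],\mathcal M)$ when $\eta(0)$ has law $\mu^N$. We write $Q_\eta$ when $\eta(0)=\eta$. The following are Theorems 2.1 and 2.2 of [MO].

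**Theorem 2.1.** *For $\mathbb P$-a.e. $\alpha$ the following holds. Let $\rho_0:\Lambda\to[0,1]$ be measurable, and suppose that $\pi_0^N\to\rho_0\,du$ in $\mu^N$-probability. Then $(Q_{\mu^N})$ is tight, and every limit point is carried by the weak solutions of (2.5). If $D$ is Lipschitz on $(0,1)$, there is exactly one weak solution, and $Q_{\mu^N}$ converges to the Dirac mass on it.*

The first assertion is proved in [MO] assuming that $D$ extends continuously to $[0,1]$. We do not use that assumption.

**Theorem 2.2.** *Let $D$ be Lipschitz on $(0,1)$, and let $\nu_s^{\alpha,N}$ be the invariant law of (2.3). There is exactly one stationary solution $\bar\rho$. For $\mathbb P$-a.e. $\alpha$, every $G\in C(\Lambda)$ and every $\delta>0$,*
$$
\lim_{N\to\infty}\nu_s^{\alpha,N}\Big\{\Big|N^{-d}\sum_xG(x/N)\eta_x-\int_\Lambda G\bar\rho\,du\Big|>\delta\Big\}=0 .
$$

## 3 Strategy of proof and basic estimates

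### 3.1. The steps to prove Theorem 2.1

Call $\rho$ a *limit path* if, along some subsequence, there are deterministic configurations $\eta^N$ with $Q_{\eta^N}\to\delta_\rho$.

**Proposition 3.1 (Tightness).** *For every $\alpha$ and arbitrary initial laws $\mu^N$, the sequence $(Q_{\mu^N})$ is tight and its limit points are carried by limit paths. Every limit path is continuous and has a density $\rho(t,u)\in[0,1]$.*

In the next three propositions, $\alpha$ belongs to the set of full measure given by Lemma 3.5. We fix a limit path $\rho$ with its sequence $\eta^N$, and put $\theta=R^{-1}(\rho)$. We write $E_t$ for expectation under the law of $\eta(t)$.

Extend $(\alpha,\eta)$ from $\Lambda_N$ to $\mathbb Z^d$, periodically in the last $d-1$ coordinates and by zero in the first. For $\phi\in C_c([0,T]\times\mathring\Lambda)$ and $g\in C(\Omega)$ set
$$
\langle\phi,g\rangle_N=\int_0^TN^{-d}\sum_{x\in\Lambda_N}\phi(t,x/N)\,E_t[\tau_xg]\,dt.\tag{3.1}
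$$

**Proposition 3.2 (Local equilibrium).** *For all such $\phi$ and $g$, $\ \langle\phi,g\rangle_N\to\iint\phi\,\mathbf E_{\theta(t,u)}[g]$.*

**Proposition 3.3.** *The path $\rho$ satisfies (IB1) and (IB2).*

**Proposition 3.4.** *The path $\rho$ satisfies (IB3).*

Condition (IB4) follows from the hypothesis on $\mu^N$, so these propositions give the first assertion of Theorem 2.1. The second then follows from the uniqueness proved in Theorem 5.1.

### 3.2. Basic estimates

Constants $c,C>0$ may change from line to line. They never depend on $N$ or on the initial configuration. For any two distinct sites put
$$
p_x=\eta_x/w_x,\qquad h_x=1-\eta_x,\qquad
\psi_{xy}=p_xh_y-p_yh_x,\qquad W_{xy}=\sqrt{w_xw_y}\,\psi_{xy}.\tag{3.2}
$$
For neighbours, $W_{xy}=C_{xy}(\eta_x-\eta_y)$ is the current. We abbreviate $W_i=W_{0e_i}$. Define
$$
\Delta_{xy}F=F|_{\eta_x=1,\eta_y=0}-F|_{\eta_x=0,\eta_y=1},\qquad \Delta_xF=F|_{\eta_x=1}-F|_{\eta_x=0}.
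$$
Then
$$
\mathcal L_NF=-\sum_{x\sim y}W_{xy}\Delta_{xy}F-\sum_{x\in\Gamma_N}\sqrt{w_x/z_x}\,(p_x-z_xh_x)\Delta_xF.\tag{3.3}
$$

*Convention.* In a product $\psi_{xy}g$ or $W_{xy}g$, the function $g$ does not depend on $\eta_x,\eta_y$. In $(p_x-z_xh_x)g$, it does not depend on $\eta_x$.

On a finite set $S$ we identify configurations with subsets $\zeta$, and write $\zeta x=\zeta\cup\{x\}$ and $w^\zeta=\prod_{x\in\zeta}w_x$. The definitions give
$$
\begin{aligned}
\sum_\eta w^\eta F\,\psi_{xy}g&=\sum_{\zeta\not\ni x,y}w^\zeta g(\zeta)\,[F(\zeta x)-F(\zeta y)],\\
\sum_\eta w^\eta F\,(p_x-z_xh_x)g&=\sum_{\zeta\not\ni x}w^\zeta g(\zeta)\,[F(\zeta x)-z_xF(\zeta)].
\end{aligned}\tag{3.4}
$$
We use the seminorms $|F|_{xy}$ defined by
$$
|F|^2_{xy}=\sum_{\zeta\not\ni x,y}w^\zeta\,[F(\zeta x)-F(\zeta y)]^2 .
$$

**Lemma 3.5 (Ergodic lemma).** *For $\mathbb P$-a.e. $\alpha$, the measures $N^{-d}\sum_{x\in\Lambda_N}\delta_{(x/N,\tau_x\alpha)}$ converge weakly to $du\otimes\mathbb P$.*

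**Proof.** Test against a continuous $k(u,\alpha)$ that is local in $\alpha$. After discarding $O(N^{d-1})$ sites, the summands are bounded, finitely dependent, and have means $\mathbb E\,k(x/N,\cdot)$. The normalized sum has variance $O(N^{-d})$, which is summable. Apply Chebyshev's inequality and the Borel–Cantelli lemma to a countable dense family of such $k$. ∎

**Lemma 3.6 (Moving particle lemma).** *Suppose the positive weights on $S$ satisfy $\max w\le M\min w$. For distinct sites $x_0,\dots,x_n$,*
$$
|F|_{x_0x_n}\le M\sum_{k=1}^n|F|_{x_{k-1}x_k}.
$$

**Proof.** For $\zeta\not\ni x,v,y$ we have
$$
\begin{aligned}
F(\zeta x)-F(\zeta y)&=[F(\zeta x)-F(\zeta v)]+[F(\zeta v)-F(\zeta y)],\\
F(\zeta vx)-F(\zeta vy)&=[F(\zeta yx)-F(\zeta yv)]+[F(\zeta xv)-F(\zeta xy)].
\end{aligned}
$$
The three differences in the second line carry the weights $w^\zeta w_v$, $w^\zeta w_y$ and $w^\zeta w_x$ in their respective seminorms. Hence, if $w_v\le\min(w_x,w_y)$, Minkowski's inequality gives
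$$
|F|_{xy}\le|F|_{xv}+|F|_{vy}.
$$

Now raise $w_{x_0}$ and $w_{x_n}$ to $\max w$. This leaves $|F|_{x_0x_n}$ unchanged and multiplies each other seminorm by at most $M$. Delete the interior sites of the chain one at a time, in increasing order of weight. The triangle inequality above applies at every deletion. ∎

**Lemma 3.7 (Poincaré inequality).** *If $\sum_{|\zeta|=k}w^\zeta F(\zeta)=0$ for every $k$, then*
$$
|S|\,(\min w)\sum_\zeta w^\zeta F(\zeta)^2\le\sum_{\{x,y\}\subset S}w_xw_y\,|F|_{xy}^2 .
$$

**Proof.** The right side is the Dirichlet form of the chain in which each particle jumps to each empty site $y$ at rate $w_y$. This chain is reversible for the weights $w^\zeta$. We show that its spectral gap, at a fixed particle number, is at least $|S|\min w$.

Call $\zeta x$ and $\zeta y$ adjacent. Couple the transitions from such a pair as follows.

1. Jumps from $\zeta$ to a site empty in both copies are made together.
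2. For each $v$ empty in both copies, the jumps $x\to v$ and $y\to v$ are made together.
3. For each $v\in\zeta$, the jumps $v\to y$ in the first copy and $v\to x$ in the second are made together at rate $\min(w_x,w_y)$.
4. All remaining jumps are made by one copy alone.

After any transition the copies are adjacent or equal. They merge in cases 2 and 3, and at the single jumps $x\to y$ and $y\to x$. The merging rate is therefore at least $|S|\min w$.

Let $F$ be a nonconstant eigenfunction with eigenvalue $-\lambda$. Choose an adjacent pair maximizing $m=F(\zeta x)-F(\zeta y)>0$. Applying the coupled generator at this pair gives $-\lambda m\le-|S|(\min w)\,m$. ∎

Write the law of $\eta(t)$ as $f_t(\eta)w^\eta$, and set
$$
\mathcal D_{xy}(t)=\big|\sqrt{f_t}\big|_{xy}^2,\qquad
\mathcal D_x(t)=\sum_{\zeta\not\ni x}w^\zeta\Big(\sqrt{f_t(\zeta x)}-\sqrt{z_xf_t(\zeta)}\Big)^2 .
$$
Take $F=f_t$ in (3.4), factor the brackets as differences of squares, and apply the Cauchy–Schwarz inequality. This gives
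$$
|E_t[\psi_{xy}g]|\le\mathcal D_{xy}^{1/2}\big(2E_t[(p_xh_y+p_yh_x)g^2]\big)^{1/2}\le C\|g\|_\infty\mathcal D_{xy}^{1/2},\tag{3.5}
$$
$$
|E_t[(p_x-z_xh_x)g]|\le C\|g\|_\infty\mathcal D_x^{1/2}.\tag{3.6}
$$

**Lemma 3.8 (Entropy production).** *For every initial law,*
$$
\int_0^T\Big(\sum_{x\sim y}\mathcal D_{xy}+\sum_{x\in\Gamma_N}\mathcal D_x\Big)dt\le CN^{d-2}.
$$

**Proof.** By irreducibility, $f_t>0$ for $t>0$. Let $\Psi_t=\log f_t-\sum_x\eta_x\log z_x$ and $H(t)=E_t[\Psi_t]$. Then $|H|\le CN^d$ and $H'=N^2E_t[\mathcal L_N\Psi_t]$.

We use (3.3), (3.4) and the inequality $(r-s)(\log r-\log s)\ge4(\sqrt r-\sqrt s)^2$. A boundary site contributes at most $-c\,\mathcal D_x$ to $E_t[\mathcal L_N\Psi_t]$. A bond contributes at most
$$
\sqrt{w_xw_y}\,\big(-4\mathcal D_{xy}+\log(z_x/z_y)\,E_t[\psi_{xy}]\big)\le-c\,\mathcal D_{xy}+CN^{-2},
$$
by (3.5) and $|\log(z_x/z_y)|\le C/N$. Sum these bounds and integrate in time. ∎

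**Lemma 3.9 (Concentration).** *Let $F=N^{-d}\sum_xv_x\eta_x$ with $|v_x|\le1$. From any deterministic initial configuration, $\operatorname{Var}F(\eta(t))\le CtN^{2-d}$.*

**Proof.** Construct the process from Poisson clocks whose rates do not depend on $\eta$. The clock of an oriented bond $(x,y)$ has rate $N^2\sqrt{w_y/w_x}$ and replaces $(\eta_x,\eta_y)$ by $(\eta_x\wedge\eta_y,\eta_x\vee\eta_y)$. Each boundary site has two more clocks, which set its value to $0$ and to $1$.

None of these maps increases the Hamming distance. Thus $u_s(\eta)=E[F(\eta(s))\mid\eta(0)=\eta]$ changes by at most $2N^{-d}$ under one transition. The martingale $u_{t-s}(\eta(s))$, $0\le s\le t$, therefore has jumps of size at most $2N^{-d}$, at total rate at most $CN^{d+2}$. Its variance is at most $CtN^{2-d}$. ∎

### 3.3. Proof of Propositions 3.1 and 3.2

**Proof of Proposition 3.1.** Let $G\in C_c^1(\mathring\Lambda)$ and $\partial_i^NG(u)=N[G(u+e_i/N)-G(u)]$. For large $N$, (3.3) gives
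$$
N^2\mathcal L_N\,\pi^N(G)=N^{1-d}\sum_{x,i}\partial_i^NG(x/N)\,\tau_xW_i.\tag{3.7}
$$
By (3.5), Lemma 3.8 and the Cauchy–Schwarz inequality, the mean of $\pi^N_t(G)-\pi^N_0(G)$ is at most $C_G\sqrt t$ in absolute value. With Lemma 3.9 this yields
$$
E\,|\pi_t^N(G)-\pi_0^N(G)|\le C_G\sqrt t,
$$
uniformly in the initial configuration.

By the strong Markov property, the same bound holds for increments after any stopping time. This is Aldous' tightness criterion [KL, Chapter 4]. Since $0\le\eta_x\le1$, the criterion extends to every $G\in C(\Lambda)$ by approximation in $L^1$, and the limiting paths have densities in $[0,1]$. They are continuous because the jumps are $O(N^{-d})$.

For deterministic initial configurations, Lemma 3.9 shows that every limit point is a Dirac mass. The set $\mathcal K$ of limit paths is closed, by a diagonal argument. If $O$ is an open neighbourhood of $\mathcal K$, then $\sup_\eta Q_\eta(O^c)\to0$: otherwise tightness would produce a limit path outside $O$. Since $Q_{\mu^N}=\int Q_\eta\,\mu^N(d\eta)$, every limit point of $(Q_{\mu^N})$ is carried by $\mathcal K$. ∎

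**Proof of Proposition 3.2.** By uniform approximation, we may assume that $g$ depends on finitely many sites, say $n$. Partition $\Lambda$ into cubes $K$ of side $\varepsilon$. We identify $K$ with the set of sites $x$ such that $x/N\in K$, and write $\operatorname{Av}$ for an average. Put
$$
p_K=E_t\operatorname*{Av}_{y\in K}p_y,\qquad h_K=E_t\operatorname*{Av}_{y\in K}h_y,\qquad \vartheta_K(t)=\frac{p_K}{p_K+h_K}.
$$

Let $x\in K$, and let $k$ be a function of at most $n$ occupation variables other than $\eta_x$, with $|k|\le1$. Average $E_t[(p_xh_y-p_yh_x)k]$ over $y\in K$. Estimate (3.5) applies to all but at most $n+1$ values of $y$. By Lemma 3.9, the averages of $p_y$ and $h_y$ may be replaced by $p_K$ and $h_K$. Moreover,
$$
p_xh_K-h_xp_K=(h_K/w_x+p_K)\,(\eta_x-q_x(\vartheta_K)),
$$
and the first factor on the right is at least $e^{-2A}$. Hence, uniformly in $t,x,k$ as $N\to\infty$,
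$$
\big|E_t[(\eta_x-q_x(\vartheta_K))\,k]\big|\le C\operatorname*{Av}_{y\in K}\mathcal D_{xy}^{1/2}+o(1),\tag{3.8}
$$
where $\mathcal D_{xx}=0$.

Join each pair $x,y\in K$ by changing one coordinate at a time. These paths have length at most $C\varepsilon N$, and each bond lies on at most $C(\varepsilon N)^{d+1}$ of them. Lemmas 3.6 and 3.8 give
$$
\int_0^TN^{-d}\sum_K\sum_{x\in K}\operatorname*{Av}_{y\in K}\mathcal D_{xy}\,dt
\le C\varepsilon^2N^{2-d}\int_0^T\sum_{x\sim y}\mathcal D_{xy}\,dt\le C\varepsilon^2 .
$$

A function $F$ differs from its $\mu^\alpha_{\vartheta_K}$-average over $\eta_x$ by $(\eta_x-q_x(\vartheta_K))\Delta_xF$. Applying (3.8) once at each site of the support of $\tau_xg$ therefore replaces $E_t[\tau_xg]$ by $\mu^\alpha_{\vartheta_K}[\tau_xg]$. The sites for which this support leaves $K$ form a vanishing fraction.

By Lemma 3.5, $\operatorname{Av}_{x\in K}\mu^\alpha_\vartheta[\tau_xg]\to\mathbf E_\vartheta[g]$. The convergence is uniform in $\vartheta$, since these functions are uniformly Lipschitz. Thus
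$$
\limsup_{N\to\infty}\int_0^T\sum_K\varepsilon^d\,\Big|\operatorname*{Av}_{x\in K}E_t[\tau_xg]-\mathbf E_{\vartheta_K(t)}[g]\Big|\,dt\le C_g\,\varepsilon.\tag{3.9}
$$

For $g=\eta_0$, this compares $R(\vartheta_K(t))$ with the mean $\rho_K(t)$ of $\rho(t,\cdot)$ over $K$. Since $R^{-1}$ is Lipschitz, (3.9) remains true for general $g$ with $R^{-1}(\rho_K(t))$ in place of $\vartheta_K(t)$. As $\varepsilon\to0$, the step function $R^{-1}(\rho_K(t))$ tends to $\theta$ in $L^1$. This proves the proposition. ∎

### 3.4. Fick's law at a fixed density

Put $\kappa=e^{-A}$ and $s_x=p_x+h_x$, so that $\kappa^2\le\kappa s_x\le1$. Define $\Theta_i\in C(\Omega)$ by
$$
\Theta_i=\sum_{k\ge0}\kappa\,p_{ke_i}\prod_{0\le j<k}(1-\kappa s_{je_i}).\tag{3.10}
$$
To interpret it, inspect the sites $0,e_i,2e_i,\dots$ in turn. At $x$, stop and report a particle with probability $\kappa p_x$, or stop and report a hole with probability $\kappa h_x$. Then $\Theta_i$ is the probability of reporting a particle.

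If $p$ is replaced by $s$ in (3.10), the series telescopes to $1$. Since $\mu^\alpha_\vartheta[p_x]=\vartheta\,\mu^\alpha_\vartheta[s_x]$, independence gives
$$
\mu^\alpha_\vartheta[\Theta_i]=\vartheta\qquad\text{for every }\alpha\text{ and }\vartheta.\tag{3.11}
$$
Next, $\Theta_i-\tau_{e_i}\Theta_i=\kappa(p_0\cdot1-s_0\,\tau_{e_i}\Theta_i)$. Substitute for $1$ the telescoping series started at $e_i$, and use $p_0s_y-s_0p_y=\psi_{0y}$. We obtain
$$
\Theta_i-\tau_{e_i}\Theta_i=\sum_{k\ge1}\psi_{0,ke_i}U_{ik},\qquad
U_{ik}=\kappa^2\prod_{0<j<k}(1-\kappa s_{je_i}),\tag{3.12}
$$
with $0\le U_{ik}\le(1-\kappa^2)^{k-1}$.

For the rest of this subsection fix $\vartheta\in(0,1)$. Write $\mathbf E=\mathbf E_\vartheta$, let $\|\cdot\|$ be the corresponding $L^2$ norm, and set $\bar p=\mathbf E[p_0]$, $\bar h=\mathbf E[h_0]$, $\bar s=\bar p+\bar h$. Then $\bar p=\vartheta\bar s$ and $\bar h=(1-\vartheta)\bar s$. As in (3.4),
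$$
\mathbf E[F\psi_{xy}g]=\mathbf E[p_xh_y\,g\,\Delta_{xy}F]=\mathbf E[p_yh_x\,g\,\Delta_{xy}F].\tag{3.13}
$$

Let $\mathcal C$ be the space of continuous local functions on $\Omega$. Let $\mathcal H$ consist of the vectors $\omega=(\omega_1,\dots,\omega_d)$ of $L^2$ functions such that $\omega_i$ does not depend on $\eta_0,\eta_{e_i}$. Give it the scalar product
$$
(\omega,\omega')_{\mathcal H}=\sum_i\mathbf E[c_i\,\omega_i\omega_i'],\qquad c_i=\sqrt{w_0w_{e_i}}\;p_0h_{e_i}.
$$
Its norm is equivalent to the $L^2$ norm. The constant vectors form a copy of $\mathbb R^d$ in $\mathcal H$.

Let $\mathcal E$ be the closure in $\mathcal H$ of the vectors $\Delta\underline g=(\Delta_{0e_i}\underline g)_i$, $g\in\mathcal C$. By approximation, it contains $\Delta\underline g$ for every local $g\in L^2$. Since $F(\eta^{xy})-F(\eta)=(\eta_y-\eta_x)\Delta_{xy}F$, definition (2.4) reads
$$
\chi\;a\cdot Da=\operatorname{dist}_{\mathcal H}(a,\mathcal E)^2,\tag{3.14}
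$$
with $\chi$ and $D$ evaluated at $R(\vartheta)$.

For a cube $B$, let $\mathcal F_B=\sigma(\alpha_x,\eta_x:x\in B)$. Let $\mathcal V_B$ consist of the $\mathcal F_B$-measurable $V\in\mathcal C$ such that $\sum_{\zeta\subset B,\,|\zeta|=k}w^\zeta V(\alpha,\zeta)=0$ for all $k$ and $\alpha$. Put $\mathcal V=\bigcup_B\mathcal V_B$. By (3.4), $\mathcal V$ contains every $\psi_{xy}g$ with $g\in\mathcal C$.

Conversely, the exchange generator $\mathcal L_B$ in $B$ is irreducible at each particle number. Its inverse on mean-zero functions is a matrix depending continuously on $\alpha$. Hence each $V\in\mathcal V_B$ can be written
$$
V=\mathcal L_BF=-\sum_{x\sim y\text{ in }B}W_{xy}\Delta_{xy}F,\qquad F\in\mathcal V_B,\quad\|F\|\le C_B\|V\|.\tag{3.15}
$$
In particular, $\mathcal V$ is spanned by the translates of the functions $W_ig$, $g\in\mathcal C$.

Call a linear functional $J$ on $\mathcal V$ *admissible, with form $\omega\in\mathcal H$,* if it is shift invariant and
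$$
J(W_ig)=\mathbf E[c_i\,\omega_i\,g]\qquad\text{for all }i\text{ and }g.
$$
Its *slope* is the vector with components
$$
S_i(J)=\sum_{k\ge1}J(\psi_{0,ke_i}U_{ik}).
$$
By (3.12), this plays the role of $J(\Theta_i-\tau_{e_i}\Theta_i)$. Convergence of the series is proved below.

**Theorem 3.10.** *If $J$ is admissible and $J(\mathcal Lg)=0$ for every $g\in\mathcal C$, then*
$$
\big(J(W_i)\big)_{i\le d}=R'(\vartheta)\,D(R(\vartheta))\,S(J).
$$
*Moreover, $C^{-1}\mathrm{Id}\le D\le C\,\mathrm{Id}$ on $(0,1)$, with $C=C(A,d)$.*

The proof uses two lemmas. In both, $J$ is admissible with form $\omega$.

**Lemma 3.11.** *For each cube $B$ of side $\ell$ there is $F_B\in L^2(\mathcal F_B)$ such that $J(V)=\mathbf E[F_BV]$ on $\mathcal V_B$. For sites in $B$,*
$$
\Delta_{x,x+e_i}F_B=\mathbf E[\tau_x\omega_i\mid\mathcal F_B],\qquad
\mathbf E[p_xh_y(\Delta_{xy}F_B)^2]^{1/2}\le C|x-y|\,\|\omega\|_{\mathcal H}.
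$$
*Also $\|F_B\|\le C\ell^{1+d/2}\|\omega\|_{\mathcal H}$. Here $C=C(A,d)$.*

**Proof.** By (3.15), $J$ is $L^2$-bounded on $\mathcal V_B$. Let $F_B$ be its Riesz representative in the closure of $\mathcal V_B$. Testing against $\psi_{x,x+e_i}g$ and using (3.13) gives the identity.

For fixed $\alpha$, the measure $\mu^\alpha_\vartheta$ is proportional to the product of the weights $w_x\vartheta/(1-\vartheta)$. With these weights, $\mu^\alpha_\vartheta[p_xh_y(\Delta_{xy}F)^2]$ equals $|F|_{xy}^2$ up to a factor independent of $x,y$. Apply Lemma 3.6 along a shortest path, then Minkowski's inequality in $\alpha$. Since conditional expectation is a contraction, this gives the first bound. Lemma 3.7 then yields
$$
\|F_B\|^2\le\frac C{|B|}\sum_{\{x,y\}\subset B}\mathbf E[p_xh_y(\Delta_{xy}F_B)^2]\le C\ell^{d+2}\|\omega\|_{\mathcal H}^2 .\qquad∎
$$

**Lemma 3.12.** *The form $\omega$ belongs to $\mathbb R^d+\mathcal E$.*

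**Proof.** Here constants may depend on $\vartheta$ and $\omega$. Let $B=\{-\ell,\dots,\ell\}^d$ and $B'=\{-2\ell,\dots,2\ell\}^d$. Put $F=F_{B'}$ and $G=\mathbf E[F\mid\mathcal F_B]$. For sites in $B$, Lemma 3.11 gives
$$
\Delta_{x,x+e_i}G=\mathbf E[\tau_x\omega_i\mid\mathcal F_B],\qquad\|\Delta_{xy}G\|\le C|x-y|.
$$

*Step 1: $\|\Delta_xG\|\le C\ell$ for $x\in B$.* Let $g=\Delta_xG$, and write
$$
\operatorname*{Av}_{y\in B'\setminus B}\psi_{xy}=p_x\bar h-h_x\bar p+\xi .
$$
The pairs $(p_y,h_y)$ in this average are i.i.d. and independent of $\mathcal F_B$, so $\|g\xi\|\le C\ell^{-d/2}\|g\|$. Identity (3.13), applied to $G$ and any $y\notin B$, gives $\mathbf E[Gg(p_x\bar h-h_x\bar p)]=\bar p\,\mathbf E[h_xg^2]$. On the left, $G$ may be replaced by $F$. By (3.13) and Lemma 3.11,
$$
c\|g\|^2\le\bar p\,\mathbf E[h_xg^2]
=\operatorname*{Av}_{y\in B'\setminus B}\mathbf E[F\psi_{xy}g]-\mathbf E[Fg\xi]
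\le C\ell\|g\|+C\ell^{1+d/2}\ell^{-d/2}\|g\|.
$$

*Step 2: averaging the translates of $G$.* Fix $i$. Let $\Sigma^+$ be the set of $v$ such that $B+v$ contains $0$ but not $e_i$. Define $\Sigma^-$ with $0$ and $e_i$ interchanged. Then
$$
\frac{\Delta_{0e_i}\underline G}{|B|}=\frac1{|B|}\sum_{v:\;0,e_i\in B+v}\mathbf E[\omega_i\mid\mathcal F_{B+v}]+r^+_\ell-r^-_\ell,
$$
where
$$
r_\ell^+=\frac1{|B|}\sum_{v\in\Sigma^+}\Delta_0\tau_vG,\qquad
r_\ell^-=\frac1{|B|}\sum_{v\in\Sigma^-}\Delta_{e_i}\tau_vG .
$$
The first sum tends to $\omega_i$ in $L^2$, because any fixed cube lies in $B+v$ for all but a vanishing fraction of its terms.

Since $|\Sigma^\pm|\le C\ell^{d-1}$, Step 1 gives $\|r^\pm_\ell\|\le C$. Pass to a subsequence along which $r^\pm_\ell$ converges weakly to some $r^\pm$, for every $i$. The space $\mathcal E$ is weakly closed, so it suffices to prove that $r^+$ and $r^-$ are constant.

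*Step 3: the boundary terms are constant.* Fix $y\ne0$ with $y_i=0$. We have
$$
\tau_yr_\ell^+=\frac1{|B|}\sum_{v\in\Sigma^++y}\Delta_y\tau_vG,\qquad
h_0h_y(\Delta_0-\Delta_y)=h_0h_y\Delta_{0y}.
$$
If $v$ lies in both $\Sigma^+$ and $\Sigma^++y$, then $0,y\in B+v$, so $\|\Delta_{0y}\tau_vG\|\le C|y|$. At most $C|y|\ell^{d-2}$ values of $v$ lie in just one of the two sets, and Step 1 applies to them. Therefore
$$
\|h_0h_y(r^+_\ell-\tau_yr^+_\ell)\|\le C|y|/\ell .
$$
Passing to the weak limit gives $h_0r^+\,h_y=h_0\,\tau_y(h_0r^+)$.

Choose $j\ne i$ and average this identity over $y=e_j,2e_j,\dots,ne_j$. As $n\to\infty$, the mean ergodic theorem gives $h_0r^+\,\bar h=h_0\,\mathbf E[h_0r^+]$. Thus $r^+$ is constant on $\{\eta_0=0\}$. It does not depend on $\eta_0$, so it is constant. The same argument, based at $e_i$, applies to $r^-$. ∎

**Proof of Theorem 3.10.** By (3.13) and Lemma 3.11, every admissible $J$ satisfies
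$$
|J(\psi_{0,ke_i}U_{ik})|\le Ck\,(1-\kappa^2)^{k-1}(\bar p\bar h)^{1/2}\|\omega\|_{\mathcal H}.
$$
So the slope is well defined, and
$$
|S(J)|\le C(A,d)\sqrt{\vartheta(1-\vartheta)}\;\|\omega\|_{\mathcal H}.\tag{3.16}
$$

For $a\in\mathbb R^d$ and $g\in\mathcal C$, define
$$
J_{a,g}(V)=\sum_x\operatorname{Cov}_{\mathbf E}\big(V,\;\tau_xg-(a\cdot x)\eta_x\big).
$$
Only finitely many terms are nonzero. By (3.13),
$$
J_{a,g}(\psi_{xy}g')=\mathbf E\big[p_xh_y\,g'\,\{a\cdot(y-x)+\Delta_{xy}\underline g\}\big].
$$
Hence $J_{a,g}$ is admissible with form $a+\Delta\underline g$.

The contribution of $g$ to its slope is $\sum_x\operatorname{Cov}_{\mathbf E}(\Theta_i-\tau_{e_i}\Theta_i,\tau_xg)$, which vanishes by stationarity. All sums here converge absolutely, by the exponential decay in (3.10) and (3.12). The contribution of $a$ is computed by independence:
$$
S_i(J_{a,g})=a_i\,\kappa^2\bar p\bar h\sum_{k\ge1}k(1-\kappa\bar s)^{k-1}
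=a_i\,\frac{\bar p\bar h}{\bar s^2}=\vartheta(1-\vartheta)\,a_i.\tag{3.17}
$$

Comparing (3.16) with (3.17) gives $\|a+\Delta\underline g\|^2_{\mathcal H}\ge c\,\vartheta(1-\vartheta)|a|^2$. Also $\|a\|^2_{\mathcal H}\le C\vartheta(1-\vartheta)|a|^2$. By (3.14) and (2.2), these are the asserted bounds on $D$.

Now let $J$ be as in the statement. By Lemma 3.12, $\omega=\lim_n(a+\Delta\underline{g_n})$ for some $a\in\mathbb R^d$ and $g_n\in\mathcal C$. Applying (3.16) to $J-J_{a,g_n}$ gives $S(J)=\vartheta(1-\vartheta)a$.

By shift invariance, $0=J(\mathcal Lg)=-(\omega,\Delta\underline g)_{\mathcal H}$ for all $g\in\mathcal C$. So $\omega$ is the orthogonal projection of $a$ onto $\mathcal E^\perp$. Polarizing (3.14) and using (2.2), we conclude that
$$
J(W_i)=(\omega,e_i)_{\mathcal H}=\chi\,(Da)_i=R'(\vartheta)\,(D\,S(J))_i.\qquad∎
$$

### 3.5. Proof of Proposition 3.3

By Lemma 3.8, the measures
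$$
\mathfrak e_N(dt,du)=N^{2-d}\sum_{x,i}\mathcal D_{x,x+e_i}(t)\,dt\,\delta_{x/N}(du),
$$
where the sum runs over the bonds of $\Lambda_N$, have bounded mass. Pass to a subsequence along which $\mathfrak e_N\to\mathfrak e$ weakly. We write $\operatorname{Lim}$ for the limit of a bounded sequence along a fixed free ultrafilter; this only avoids repeated extraction of subsequences.

*Step 1: the rescaled expectations.* Let $g\in\mathcal C$. Let $\phi_1,\phi_2$ be continuous on $[0,T]\times\Lambda$, with $\phi_2$ compactly supported in $[0,T]\times\mathring\Lambda$. For large $N$, (3.5), Lemma 3.6 and the Cauchy–Schwarz inequality bound $|N\langle\phi_1\phi_2,\psi_{0,ke_i}g\rangle_N|$ by
$$
C\sum_{j=0}^{k-1}\Big(N^{2-d}\int_0^T\sum_x\phi_1^2(t,x/N)\,\mathcal D_{x+je_i,\,x+(j+1)e_i}\,dt\Big)^{1/2}
\big\langle\phi_2^2,(p_0h_{ke_i}+p_{ke_i}h_0)g^2\big\rangle_N^{1/2}.
$$
In particular,
$$
|N\langle\phi,\psi_{0,ke_i}g\rangle_N|\le Ck\,\|\phi\|_\infty\|g\|_\infty,\tag{3.18}
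$$
and the same holds for translates. We may therefore define
$$
I(\phi,V)=\operatorname*{Lim}_N N\langle\phi,V\rangle_N,\qquad V\in\mathcal V.
$$
By Proposition 3.2,
$$
|I(\phi_1\phi_2,\psi_{0,ke_i}g)|\le Ck\Big(\int\phi_1^2\,d\mathfrak e\Big)^{1/2}\Big(\iint\phi_2^2\,\mathbf E_\theta[p_0h_{ke_i}g^2]\Big)^{1/2}.\tag{3.19}
$$

For $\phi\in C_c^\infty((0,T)\times\mathring\Lambda)$ we claim that
$$
I(\phi,\tau_xV)=I(\phi,V),\qquad I(\phi,\mathcal Lg)=0,\qquad
\sum_{k\ge1}I(\phi,\psi_{0,ke_i}U_{ik})=\iint\theta\,\partial_i\phi.\tag{3.20}
$$
For the first identity, move the shift onto $\phi$. This changes $\phi$ by $O(1/N)$, and (3.18) applies. For the second, the forward equation gives $N\langle\phi,\mathcal Lg\rangle_N=-N^{-1}\langle\partial_t\phi,g\rangle_N\to0$.

For the third, summation by parts, Proposition 3.2 and (3.11) give
$$
N\langle\phi,\Theta_i-\tau_{e_i}\Theta_i\rangle_N=\langle\partial_i\phi,\Theta_i\rangle_N+o(1)\longrightarrow\iint\theta\,\partial_i\phi .
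$$
Expand the left side by (3.12). The terms with $k>\sqrt N$ contribute $O(Ne^{-c\sqrt N})$. For $k\le\sqrt N$ the segments involved lie in $\Lambda_N$, so (3.18) bounds the $k$-th term by $C_\phi\,k\,e^{-ck}$. We may thus take the limit term by term.

*Step 2: the energy estimate and the conservation law.* Take $\phi_1=1$ in (3.19). With (3.20), this gives $|\iint\theta\,\partial_i\phi|\le C\|\phi\|_{L^2}$. Hence $\nabla\theta\in L^2$ and $\nabla\rho=R'(\theta)\nabla\theta\in L^2$, which is (IB1).

The same bound shows that $I(\phi,W_i)=\iint\phi\,\mathsf j_i$ for some $\mathsf j_i\in L^2$. Take expectations in (3.7) and integrate in time. By (3.18), $\partial_i^NG$ may be replaced by $\partial_iG$. We obtain, for $G$ as in (IB2),
$$
\Big[\int_\Lambda G\rho\,du\Big]_{t=0}^{t=T}-\iint\rho\,\partial_tG=\iint\nabla G\cdot\mathsf j .
$$
It remains to prove that $\mathsf j=-D(\rho)\nabla\rho$ almost everywhere.

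*Step 3: identification of the current.* Fix an interior point $(t_0,u_0)$ that is a Lebesgue point of $\theta$, $\nabla\theta$ and $\mathsf j$. Require also that the ball of radius $r$ around it has $\mathfrak e$-measure $O(r^{d+1})$. By Lebesgue's differentiation theorem for functions and measures, almost every point qualifies. Put $\vartheta=\theta(t_0,u_0)$, and let $\phi_n\ge0$ be standard mollifiers of radius $1/n$ centred at $(t_0,u_0)$.

Taking $\phi_1=\phi_2=\sqrt{\phi_n}$ in (3.19) gives
$$
|I(\phi_n,\psi_{0,ke_i}g)|\le C_0\,k\Big(\iint\phi_n\,\mathbf E_\theta[p_0h_{ke_i}g^2]\Big)^{1/2},\tag{3.21}
$$
with $C_0$ independent of $n$, $k$ and $g$. As $n\to\infty$, the integral tends to $\mathbf E_\vartheta[p_0h_{ke_i}g^2]$.

Consequently $J(V)=\operatorname{Lim}_nI(\phi_n,V)$ defines a shift-invariant linear functional on $\mathcal V$, and
$$
|J(W_ig)|\le C\,\mathbf E_\vartheta[c_ig^2]^{1/2}.\tag{3.22}
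$$
By (3.20) and the choice of the point,
$$
J(\mathcal Lg)=0,\qquad J(W_i)=\mathsf j_i(t_0,u_0),\qquad S(J)=-\nabla\theta(t_0,u_0).
$$
In the last identity, (3.21) justifies exchanging the limit in $n$ with the sum over $k$.

If $0<\vartheta<1$, then (3.22) and the Riesz theorem show that $J$ is admissible. Theorem 3.10 gives, at $(t_0,u_0)$,
$$
\mathsf j=-R'(\theta)D(\rho)\nabla\theta=-D(\rho)\nabla\rho .
$$
If $\vartheta\in\{0,1\}$, then $\mathbf E_\vartheta[c_i]=0$, so (3.22) gives $\mathsf j(t_0,u_0)=0$. Since $\nabla\rho=0$ a.e. on the set of such points, (IB2) follows. ∎

### 3.6. Proof of Proposition 3.4

Let $x\in\Gamma_N$. Let $y$ lie on the line $L_x$ through $x$ in direction $e_1$, with $1\le|y-x|\le\varepsilon N$. Since $h_x+w_xp_x=1$,
$$
p_y-z_xh_y=(p_x-z_xh_x)(h_y+w_xp_y)-(1+z_xw_x)\,\psi_{xy}.
$$
The left side equals $(w_y^{-1}+z_x)(\eta_y-q_y(\vartheta_x))$, where $\vartheta_x=R^{-1}(b(x/N))$. By (3.5), (3.6) and Lemma 3.6,
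$$
\big(E_t[\eta_y]-q_y(\vartheta_x)\big)^2\le C\,\mathcal D_x+C\varepsilon N\sum_{v\sim v'\text{ in }L_x}\mathcal D_{vv'}.
$$
Sum over $x$ and $y$, multiply by $N^{-d}$ and integrate in time. By Lemma 3.8, the result is at most $C\varepsilon^2$.

Let $\Lambda^\varepsilon=\{u\in\Lambda:|u_1|>1-\varepsilon\}$, and extend $b$ to $\Lambda^\varepsilon$ as a constant along each normal segment. By Lemma 3.5, the step function $E_t[\eta_y]-q_y(\vartheta_x)$ converges weakly to $\rho-b$ in $L^2([0,T]\times\Lambda^\varepsilon)$. Weak lower semicontinuity gives
$$
\int_0^T\!\!\int_{\Lambda^\varepsilon}(\rho-b)^2\le C\varepsilon^2 .
$$
Integrating $\partial_1\rho$ along normal segments, we get
$$
\int_0^T\!\!\int_\Gamma(\operatorname{Tr}\rho-b)^2\le\frac2\varepsilon\int_0^T\!\!\int_{\Lambda^\varepsilon}(\rho-b)^2+2\varepsilon\iint|\partial_1\rho|^2\le C\varepsilon .
$$
Let $\varepsilon\to0$. ∎

## 4 Proof of Theorem 2.2

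Propositions 3.1, 3.3 and 3.4 place no restriction on the initial laws. Hence the laws $Q_{\nu_s^{\alpha,N}}$ are tight, and every limit point $Q^*$ is carried by continuous paths satisfying (IB1)–(IB3). By stationarity, all one-time marginals of $Q^*$ coincide.

Let $\rho^1,\rho^2$ be independent with law $Q^*$, and let $\|\cdot\|_*$ be the weighted $L^1$ norm of Theorem 5.1. Then
$$
E\|\rho^1(0)-\rho^2(0)\|_*=E\|\rho^1(T)-\rho^2(T)\|_*\le e^{-cT}\,E\|\rho^1(0)-\rho^2(0)\|_* .
$$
So the expectation vanishes, and the common marginal is a Dirac mass at some profile $\bar\rho$. Thus $Q^*$ is carried by the constant path $\bar\rho$, which is a stationary solution.

By Theorem 5.1 there is at most one stationary solution, so $\bar\rho$ depends neither on the subsequence nor on $\alpha$. Under $\nu_s^{\alpha,N}$ the empirical measure therefore converges in probability to $\bar\rho\,du$. ∎

## 5 Appendix

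We prove uniqueness and stability together. Regularizing the absolute value is a classical device, used in a similar form in [MO]. Adding a weight produces a strict contraction and replaces the monotone iteration used there. Put
$$
\varphi(u)=\cos(\pi u_1/2),\qquad\|v\|_*=\int_\Lambda\varphi\,|v|\,du .
$$

**Theorem 5.1 (Global stability).** *Let $D$ be Lipschitz on $(0,1)$. There is $c=c(A,d)>0$ such that any two weak solutions, with arbitrary initial profiles, satisfy*
$$
\|\rho^1(t)-\rho^2(t)\|_*\le e^{-ct}\,\|\rho^1(0)-\rho^2(0)\|_*,\qquad0\le t\le T.
$$

**Proof.** Extend $D$ to $[0,1]$ by continuity. Set $v=\rho^1-\rho^2$ and $X=D(\rho^1)\nabla\rho^1-D(\rho^2)\nabla\rho^2$. Then $v\in L^2(0,T;H^1_0)$ and $\partial_tv=\nabla\cdot X\in L^2(0,T;H^{-1})$. In particular, $v\in C([0,T];L^2)$.

Let $\beta(r)=\sqrt{r^2+\delta^2}$. The chain rule, justified by mollifying in time, gives for $s<t$
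$$
\Big[\int_\Lambda\varphi\,\beta(v)\Big]_s^t
=-\int_s^t\!\!\int_\Lambda\varphi\,\beta''(v)\,\nabla v\cdot X-\int_s^t\!\!\int_\Lambda\beta'(v)\,X_1\,\partial_1\varphi .
$$
Write $X=D(\rho^1)\nabla v+(D(\rho^1)-D(\rho^2))\nabla\rho^2$. Ellipticity and the Lipschitz bound give
$$
-\nabla v\cdot X\le-c|\nabla v|^2+C|v|\,|\nabla v|\,|\nabla\rho^2|\le C\,v^2\,|\nabla\rho^2|^2 .
$$
Since $0\le r^2\beta''(r)\le\delta$, the first term on the right of the chain rule is at most $C\delta\iint|\nabla\rho^2|^2$.

As $\delta\to0$, $\beta'(v)X_1$ tends in $L^2$ to $\operatorname{sgn}(v)X_1$. By the Sobolev chain rule,
$$
\operatorname{sgn}(v)\,X_1=\sum_j\partial_jY_j,\qquad Y_j=\int_{\rho^1\wedge\rho^2}^{\rho^1\vee\rho^2}D_{1j}(r)\,dr .
$$
Each $Y_j$ has zero trace, and $Y_1\ge c|v|$. Integrating by parts and using $\partial_1^2\varphi=-\frac{\pi^2}4\varphi$, we obtain
$$
\|v(t)\|_*-\|v(s)\|_*\le\int_s^t\!\!\int_\Lambda Y_1\,\partial_1^2\varphi\le-c\int_s^t\|v(r)\|_*\,dr .
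$$
This holds for all $s<t$, so $e^{ct}\|v(t)\|_*$ is nonincreasing. ∎
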